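\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathrm{E}}
\allowdisplaybreaks

\begin{document}
\title{The Collapse of Over-the-Air Computation under Finite Precision CSIT:\\
Exact GDoF from Aligned Image Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the generalized degrees of freedom (GDoF) of function computation over fast fading multiple access channels when the channel state information at the transmitters (CSIT) has finite precision. For every function of independent discrete sources, every antenna configuration and every set of channel strengths, separate source and channel coding is GDoF optimal. In particular, the $K$-fold gain of adding $K$ messages in the air is lost. In any single hop network, the rate region for decoding linear equations is within $O(\log\log P)$ of the region for decoding all messages that appear in them. If the variance of the CSIT error decays as $P^{-\beta}$, then a sum is computed with exactly $\beta+(1-\beta)/K$ degrees of freedom, and compute-and-forward with $K$ relays has exactly $1+(K-1)\beta$. The converses hold for arbitrary codes. They rest on a sum-set equality, obtained from aligned image sets, which identifies the entropy of a bounded density linear combination with the cost of the best power level partition of its inputs.
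\end{abstract}

\section{Introduction}
Beginning with the work of K\"orner and Marton \cite{KM}, structured codes have been used to recover a function of distributed data at a lower cost than the data itself. Nazer and Gastpar \cite{NG07,NG11} brought the idea to wireless networks, where the channel can do the arithmetic. If $K$ transmitters send points of a common lattice and their signals arrive with equal gains, then the receiver recovers the sum of the messages essentially $K$ times faster than it could recover the messages. This gain underlies compute-and-forward relaying and over-the-air computation \cite{survey}. It depends, however, on a match between the function and the channel. For almost all channel gains the lattice scheme of \cite{NG11} delivers only $1/K$ degrees of freedom (DoF) per equation \cite{OEN}. Niesen and Whiting \cite{NW} showed that such losses need not be fundamental. With $K$ transmitters and $K$ relays the lattice scheme has at most $K/(1+1/K)$ DoF, yet a different code, built from the exact channel gains, achieves $K$. The alignment scheme for fading channels in \cite{NNW}, and the recent DoF study of over-the-air computation with two transmitters and two receivers in \cite{DSJ}, also assume exact channel state information at the transmitters (CSIT).

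Since CSIT is never exact, it is important to know whether \emph{any} code keeps the advantage of computation when CSIT has finite precision. The negative results above concern one scheme, and \cite{NW} is a warning against extrapolating from them. The outer bound of \cite{NG11} is of cut-set type and does not see the mismatch between the channel and the function. For the sum of $K$ messages it leaves open the whole range from $1/K$ to $1$ DoF. We are not aware of a stronger converse for this setting.

For communication, the corresponding question was the conjecture of Lapidoth, Shamai and Wigger \cite{LSW} on the collapse of DoF. Davoodi and Jafar settled it with the aligned image sets (AIS) approach \cite{DJ16}, and then developed AIS into sum-set inequalities \cite{DJ17}. These bound the entropy of a bounded density linear combination from below, in terms of power level partitions of its inputs. They have led to tight bounds for MIMO broadcast channels \cite{DJ19}. Closest in spirit to our work, Chan and Jafar \cite{CJ} used them to show that structured codes lose their secrecy advantage on the $Z$ channel. For a general function we need more than a lower bound on entropy, namely a description of what the receiver learns. We obtain one by letting the power level partition depend on the realization of the inputs. The sum-set inequality then becomes an equality, and it follows that a receiver can compute a function only by decoding separate pieces of the inputs that determine it. This settles the question for the fading model of \cite{DJ16,DJ17}, in which the unknown part of the channel changes with every channel use. Channels that stay constant over a block are not covered.

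Section 2 collects definitions. Section 3 presents the sum-set equality and specializes it in steps to distributed transmitters. Section 4 contains the resulting characterizations for computation. All proofs are in the appendices.

{\it Notation:} We write $[n]=\{1,\dots,n\}$, and $V_{-k}$ for $(V_1,\dots,V_K)$ with $V_k$ removed. Logarithms are natural, and $\log^+x=\max(\log x,0)$. Entropy and differential entropy are denoted by $H$ and $h$. The floor of a complex number is taken separately on its real and imaginary parts. A signal without a time index stands for the whole block of $n$ channel uses.

\section{Definitions}
Here we define only what is needed for Section 3. The coding problems are defined in Section 4.

\begin{definition}[Bounded Density Channel]\label{def:ch}
A receiver with $N$ antennas observes, for $r\in[N]$ and $t\in[n]$,
\begin{align}
Y_r(t)&=\sum_{j=1}^M\sqrt{P^{\alpha_{rj}}}\,G_{rj}(t)X_j(t)+Z_r(t),&
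G_{rj}(t)&=\hat G_{rj}(t)+\sqrt{P^{-\beta}}\,\tilde G_{rj}(t),\label{ch}
\end{align}
where $\alpha_{rj}\ge0$, $\beta\in[0,1]$, and $\frac1n\sum_t\E|X_j(t)|^2\le1$. The complex random variables $\hat G_{rj}(t)$, $\tilde G_{rj}(t)$, $Z_r(t)$ are mutually independent, have finite second moments, and have laws that do not depend on $t$ or $P$. The noise is $\mathcal{CN}(0,1)$, and each $\tilde G_{rj}(t)$ has a density bounded by $f_{\max}$. We write $\hat G$ for the set of all estimates, and $\G$ for the set of all estimates and errors, including those of any other receivers in the network.
\end{definition}

\begin{definition}[Source and Target]
The source $V$ is an arbitrary random variable independent of $\G$ and of the noise. The input $X$ is a function of $(V,\hat G)$. Let $J$ be a discrete function of $\G$, possibly constant, and let $\Theta=(\hat G,J)$. A \emph{target} $F$ is a function of $(V,\Theta)$ with values in a countable set and with $H(F\mid\Theta)<\infty$.
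\end{definition}
The target is what the receiver wants to compute. The index $J$ lets it choose the target after seeing the channel.

\begin{definition}[Power Level Partition]
Let $\alpha_{\max}$ be the largest strength in the network, and let $L=\lceil\frac12\alpha_{\max}\log_2P\rceil$. For $x\in\mathbb C$ define
\begin{align}
(x)^0=0,\qquad (x)^{\ell}=2^{-\ell}\lfloor2^\ell x\rfloor,\quad \ell\in[L].
\end{align}
For $\lambda=(\lambda_j(t))\in\{0,\dots,L\}^{M\times n}$, let $(X)^\lambda$ be the array with entries $(X_j(t))^{\lambda_j(t)}$. A \emph{level pattern} $\Lambda$ is such a $\lambda$ chosen as a function of $(V,\Theta)$. Given a level pattern, we always write $U=(X)^\Lambda$.
\end{definition}
Thus $U$ keeps the top $\Lambda_j(t)$ binary power levels of $X_j(t)$ and discards the rest.

\begin{definition}[Residual Power]
For $\lambda$ as above, define
\begin{align}
c_\beta(\lambda)=\sum_{t\in[n]}\sum_{r\in[N]}\log^+\max_{j\in[M]}\left(P^{\alpha_{rj}-\beta}4^{-\lambda_j(t)}\right).
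\end{align}
\end{definition}
In words, $c_0(\lambda)$ measures how far the discarded levels rise above the noise at the receive antennas. Note that
\begin{align}
0\le c_\beta(\lambda)\le c_0(\lambda)\le c_\beta(\lambda)+N\beta n\log P.\label{cc}
\end{align}

We write $a\lesssim b$ if $a\le b+C(H(J)+n\log\log P)$ for all $n$ and all $P\ge16$, where $C$ depends only on the number of nodes and antennas, the strengths, and the fading laws. There are $(L+1)^{Mn}$ values of $\lambda$, so every level pattern satisfies $H(\Lambda)\lesssim0$.

\section{Results}
\begin{theorem}\label{t1}
Let $F$ be a target. Every level pattern $\Lambda$ satisfies
\begin{align}
h(Y\mid\Lambda,U,\G)&\lesssim\E\,c_0(\Lambda),\label{res}\\
h(Y\mid F,\G)&\lesssim H(\Lambda,U\mid F,\Theta)+\E\,c_0(\Lambda).\label{up}
\end{align}
Moreover, there exists a level pattern $\Lambda$ for which
\begin{align}
h(Y\mid F,\G)&\gtrsim H(\Lambda,U\mid F,\Theta)+\E\,c_\beta(\Lambda).\label{low}
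\end{align}
\end{theorem}
We interpret Theorem \ref{t1} and develop its consequences in the remarks below.
\begin{enumerate}
\item For $\beta=0$ the bounds meet. Up to the terms hidden by $\lesssim$, the entropy $h(Y\mid F,\G)$ \emph{equals} the infimum of $H(\Lambda,U\mid F,\Theta)+\E\,c_0(\Lambda)$ over level patterns. The cheapest description of $Y$ is to describe the top levels of the inputs themselves and to treat the rest as noise.

\item Inequality \eqref{low} is a sum-set inequality in the sense of \cite{DJ17}, and its proof is an AIS argument. The difference is that the partition in \cite{DJ17} is prescribed, whereas here it is chosen separately for each realization of the inputs. The idea of optimizing over a scale has a counterpart, for a single random projection, in the dimension profiles of Falconer and Howroyd \cite{FH}.

\item Comparing \eqref{low}, which is conditioned on $F$, with \eqref{res}, which is not, shows how a target can be computed.
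\begin{theorem}\label{t2}
For every target $F$ there exists a level pattern $\Lambda$ such that
\begin{align}
H(F\mid\Lambda,U,\Theta)+H(\Lambda,U\mid Y,\G)&\lesssim H(F\mid Y,\G)+N\beta n\log P,\label{main}\\
H(F,\Lambda,U\mid\Theta)&\lesssim H(F\mid Y,\G)+h(Y\mid\G).\label{size}
\end{align}
\end{theorem}
Suppose that $\beta=0$ and that the receiver can compute $F$. Then \eqref{main} says that it can also decode $U$, and that $U$ determines $F$. The levels in which the inputs remain mixed are of no use to it.

\item Now let the inputs be divided among $K$ transmitters. That is, $V=(V_1,\dots,V_K)$, and the inputs of Transmitter $k$ are functions of $(V_k,\hat G)$. Let $U_k$ be the part of $U$ that belongs to Transmitter $k$. It is a function of $(V_k,\Lambda,\Theta)$, so the transmitters are coupled only through $\Lambda$, whose entropy is negligible.
\begin{theorem}\label{t3}
For arbitrarily dependent $V_1,\dots,V_K$ and every target $F$,
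\begin{align}
\sum_{k=1}^KH(F\mid V_{-k},\Theta)\lesssim h(Y\mid\G)+KH(F\mid Y,\G)+(K-1)N\beta n\log P.\label{sum}
\end{align}
If $V_1,\dots,V_K$ are independent, then for every level pattern and every $k$,
\begin{align}
I(V_k;V_{-k}\mid\Lambda,U,\Theta)\le I(V_k;V_{-k}\mid\Lambda,U_k,\Theta)\le H(\Lambda).\label{ind}
\end{align}
\end{theorem}
A cut-set argument bounds each term on the left of \eqref{sum} by the output entropy. Under finite precision CSIT, their \emph{sum} obeys the same bound.

\item Dependent sources are allowed in \eqref{sum}. For example, consider the modulo $2$ sum of a doubly symmetric binary source whose modulo $2$ sum has entropy $H_0$ per letter. With single antennas, unit strengths and $\beta=0$, at most $(1+o(1))\log P/(2H_0)$ letters can be computed per channel use. The source code of \cite{KM} with time division attains this rate.
\end{enumerate}

\section{GDoF of Computation over Fading Networks}
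\subsection{The Channel}
There are $K$ transmitters, each with any number of antennas, and one or more receivers, each observing a channel of the form \eqref{ch}. The inputs of Transmitter $k$ are functions of its own source $V_k$ and of $\hat G$. The receivers know $\G$, and there is no feedback. The converses allow the transmitters to know $\hat G$ non-causally, while the schemes use only the current estimates.

\subsubsection{Partial CSIT}
The case $\beta=0$ is finite precision CSIT. It includes Rayleigh and Rician fading with no CSIT. When $\beta>0$ we also assume that the estimates $\hat G_{rj}(t)$ have densities.

\subsubsection{GDoF}
We consider three types of demands. In each, a rate is achievable if the probability of error vanishes as $n\to\infty$. The GDoF are the limit of the optimal rate divided by $\log P$ as $P\to\infty$, and are called DoF when all strengths equal $1$.

\emph{Functions.} The source $V_k=(V_k(1),\dots,V_k(m))$ is i.i.d.\ over a finite alphabet whose letters all have positive probability, and the $K$ sources are independent. One receiver wants $F_i=f(V_1(i),\dots,V_K(i))$ for all $i\in[m]$, where $f$ is a fixed non-constant function. The rate is $m/n$. Call two letters of source $k$ equivalent if exchanging them never changes the value of $f$. Let $\bar V_k$ be the sequence of equivalence classes of $V_k$, and let $H_k$ be its entropy per letter. Over separate noiseless links it is necessary and sufficient to convey these classes \cite{HK,OR}.

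\emph{Linear equations} \cite{NG11}. The sources are independent messages $V_k=W_k$, uniform on $\mathbb F_q^{m_k}$ and padded with zeros to a common length. The rates are $R_k=(m_k/n)\log q$, and the prime $q$ is chosen with the code. Each receiver is assigned a set of users, and wants $\sum_k a_kW_k$ with $a_k\neq0$ exactly on that set. It may choose the nonzero coefficients as a function of $\G$ if $\log q=o(n)$, in which case $H(J)=o(n)$.

\emph{Compute-and-forward} \cite{NW}. The sources are independent uniform messages, and there are $K$ relays. Relay $r$ decodes a target $F_r$, not necessarily linear, and $(F_1,\dots,F_K,\Theta)$ must determine all messages. The rate is $\sum_kR_k$. The targets may depend on $\hat G$ in any way. They may depend on the exact channel through an index $J$ with $\limsup_nH(J)/n=o(\log P)$.

\subsection{GDoF under Finite Precision CSIT}
For $\K\subseteq[K]$, let $\rho(\K)$ be the largest total weight $\sum\alpha_{rj}$ of a matching between the receive antennas and the antennas of the transmitters in $\K$.

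\begin{theorem}\label{t4}
Let $\beta=0$. For every function $f$, every antenna configuration and all channel strengths, the GDoF of computing $f$ are
\begin{align}
d_f=\min_{\K\subseteq[K]}\ \frac{\rho(\K)}{\sum_{k\in\K}H_k},\label{df}
\end{align}
where the minimum is over the sets for which the denominator is positive. They are achieved by separate source and channel coding.
\end{theorem}
For instance, take single antenna transmitters, $N$ receive antennas, unit strengths and identically distributed sources. Then the arithmetic sum, the maximum and the histogram all have $d_f=\min(1,N/K)/H(V_1(1))$, which is the rate at which the sources themselves can be collected.

\begin{theorem}\label{t5}
Let $\beta=0$. For every single hop network there is a constant $C$ such that the following holds for all $P\ge16$. If $(R_1,\dots,R_K)$ is achievable for linear equations, then the rates $\max(R_k-C\log\log P,0)$ are achievable when each receiver must decode every message that appears in its equation. In particular, the two problems have the same GDoF region.
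\end{theorem}

Theorem \ref{t5} follows quickly from Section 3, because a linear equation reveals any one of its messages once the others are known. A general function does not have this property. The additional step that is needed for Theorem \ref{t4} is the following lemma, proved in Appendix \ref{app:lemma}.

\begin{lemma}\label{l1}
There is a function $\delta(\epsilon)$, which depends only on $f$ and the source distributions and tends to $0$ as $\epsilon\to0$, with the following property. If $F=(F_1,\dots,F_m)$ and a level pattern satisfies $H(\Lambda)\le\epsilon m$ and $H(F\mid\Lambda,U,\Theta)\le\epsilon m$, then
\begin{align}
H(\bar V_k\mid\Lambda,U,\Theta)\le\delta(\epsilon)m\qquad\text{for all }k\in[K].
\end{align}
\end{lemma}

\subsection{DoF under Partial CSIT}
\begin{theorem}\label{t6}
Let all nodes have one antenna, let all strengths equal $1$, and let $\beta\in[0,1]$.
\begin{enumerate}
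\item[(a)] One receiver can compute a linear equation in $K$ messages of equal rate with exactly $\beta+\frac{1-\beta}{K}$ DoF.
\item[(b)] Compute-and-forward with $K$ relays has exactly $1+(K-1)\beta$ DoF.
\item[(c)] Let the sources be independent, each consisting of $m$ i.i.d.\ samples uniform on the unit square of $\mathbb C$. Fix $\chi>0$, and let $D(P)$ be the infimum of the mean squared error per sample in estimating $\sum_kV_k$, over all $m$ and all codes with $n\le\chi m$. Then
\begin{align}
\lim_{P\to\infty}\frac{-\log D(P)}{\log P}=\chi\left(\beta+\frac{1-\beta}{K}\right).
\end{align}
\end{enumerate}
\end{theorem}
Thus the $K$ DoF that \cite{NW} obtains from exact channel gains are available in this model only at $\beta=1$, and they collapse to one at $\beta=0$.

\section{Conclusion}
Under finite precision CSIT, a receiver in a fast fading network computes a function only by decoding separate descriptions of its arguments. Computation in the air therefore has no GDoF advantage over separation for independent sources, and for sums the advantage returns linearly with the CSIT exponent. The tool behind these results is a sum-set equality, in which the power level partition is adapted to the inputs. We have not determined the GDoF for channels that are constant over a block, for general functions of dependent sources, or for relays whose targets depend on order $n\log P$ bits of the exact channel.

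\appendix
\section{Proofs of Theorems \ref{t1}--\ref{t6}}
Since $V$ is independent of $\G$, the conditional law of $(V,X,F,\Lambda,U)$ given $\G$ depends only on $\Theta$. We use this fact throughout.

\subsection{Proof of Theorem \ref{t1}}
\subsubsection{Sketch of the proof}
The upper bounds follow by subtracting the image of $U$ from $Y$. For \eqref{low} we follow the AIS approach \cite{DJ16,DJ17} and bound the expected mass of the inputs whose images align with that of $X$. We sort these inputs by the power levels at which they differ from $X$. There are few such classes, so one of them accounts for essentially all of the mass. That class defines $\Lambda$.

\subsubsection{Bounding the Residual Entropy}
For every $\ell\in\{0,\dots,L\}$ we have $|x-(x)^\ell|\le2^{-\ell}(\sqrt2+|x|)$. Fix $(r,t)$, drop the time index, and define
\begin{align}
\bar Y_r=\sum_j\sqrt{P^{\alpha_{rj}}}G_{rj}U_j,\qquad
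\sigma_r^2=\Big(1+\sum_j|G_{rj}|^2\Big)\max\Big(1,\max_jP^{\alpha_{rj}}4^{-\Lambda_j}\Big).
\end{align}
Both are functions of $(\Lambda,U,\G)$. By the Cauchy--Schwarz inequality,
\begin{align}
|Y_r-\bar Y_r|^2/\sigma_r^2\le2|Z_r|^2+2\sum_j(\sqrt2+|X_j|)^2.
\end{align}
Comparison with the $\mathcal{CN}(\bar Y_r,\sigma_r^2)$ density gives
\begin{align}
h(Y_r\mid\Lambda,U,\G)\le\E\log(\pi\sigma_r^2)+\E\big[|Y_r-\bar Y_r|^2/\sigma_r^2\big].
\end{align}
Summing over $(r,t)$, and using the power constraint and the finite second moments of the fading, we obtain \eqref{res}. Then \eqref{up} follows from
\begin{align}
h(Y\mid F,\G)=I(\Lambda,U;Y\mid F,\G)+h(Y\mid\Lambda,U,F,\G)\le H(\Lambda,U\mid F,\Theta)+h(Y\mid\Lambda,U,\G).
\end{align}

\subsubsection{Definition of Aligned Image Sets}
Let $\mu$ be the conditional law of $X$ given $(F,\Theta)$, and write \eqref{ch} as $Y=\mathbf HX+Z$. The conditional density of $Y$ given $(F,\G)$, evaluated at $Y$, is
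\begin{align}
S=\int\pi^{-Nn}\exp\left(-\|\mathbf H(X-x')+Z\|^2\right)d\mu(x').
\end{align}
This is the mass of the inputs $x'$ whose images agree with that of $X$ to within the noise. It plays the role of the size of the aligned image set. By Jensen's inequality,
\begin{align}
h(Y\mid F,\G)=-\E\log S\ge-\E\log\E[S\mid V,\Theta].\label{jen}
\end{align}
Let $p_\Theta$ be the conditional probability, given $\hat G$, of the realized value of $J$. Given $(V,\Theta)$, the law of $(\tilde G,Z)$ is at most $1/p_\Theta$ times its unconditional law. Hence
\begin{align}
\E[S\mid V,\Theta]\le\frac1{p_\Theta}\int P_a(X-x')\,d\mu(x'),\label{pa}
\end{align}
where, with $\hat G$ held fixed and the expectation taken under the unconditional law of $(\tilde G,Z)$,
\begin{align}
P_a(\Delta)=\prod_{r,t}\E\left[\frac1\pi\exp\Big(-\Big|\sum_j\sqrt{P^{\alpha_{rj}}}G_{rj}(t)\Delta_j(t)+Z_r(t)\Big|^2\Big)\right].\label{prod}
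\end{align}

\subsubsection{Bounding the Probability of Image Alignment}
The function $\pi^{-1}e^{-|z|^2}$ is at most $1$ and integrates to $1$. Therefore each factor in \eqref{prod} is at most $1$, and is also at most the peak of the density of the random variable inside $|\cdot|$. By conditioning on everything except $\tilde G_{rj}(t)$, we see that this peak is at most $f_{\max}/(P^{\alpha_{rj}-\beta}|\Delta_j(t)|^2)$, for any $j$.

Define $\lambda=\lambda(\Delta)$ by letting $\lambda_j(t)$ be the largest $\ell\in[L]$ with $|\Delta_j(t)|\le2^{-\ell}$, or $0$ if there is none. If $\lambda_j(t)<L$ then $|\Delta_j(t)|>2^{-\lambda_j(t)-1}$. If $\lambda_j(t)=L$ then $P^{\alpha_{rj}-\beta}4^{-\lambda_j(t)}\le1$, so this index does not contribute to $c_\beta(\lambda)$. Thus, with $C_1=\max(1,4f_{\max})$,
\begin{align}
P_a(\Delta)\le C_1^{Nn}\,e^{-c_\beta(\lambda(\Delta))}.\label{align}
\end{align}

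\subsubsection{Bounding the Average Size of Aligned Image Sets}
For a possible value $u$ of $(X)^\lambda$, let $\mathcal N_\lambda(u)$ be the set of $x'$ such that every entry of $(x')^\lambda-u$ has real and imaginary parts in $\{0,\pm2^{-\lambda_j(t)}\}$. Entries with $\lambda_j(t)=0$ impose no constraint. If $\lambda(X-x')=\lambda$, then $x'\in\mathcal N_\lambda((X)^\lambda)$. So \eqref{align} gives
\begin{align}
\int P_a(X-x')\,d\mu(x')\le C_1^{Nn}\sum_\lambda e^{-c_\beta(\lambda)}\mu\big(\mathcal N_\lambda((X)^\lambda)\big).
\end{align}
Let $\Lambda$ be the index of the largest term in this sum, with ties broken in a fixed order. It is a function of $(X,F,\Theta)$, so it is a level pattern. The largest term is positive, since the term with $\lambda=0$ is. We conclude that
\begin{align}
\int P_a(X-x')\,d\mu(x')\le C_1^{Nn}(L+1)^{Mn}e^{-c_\beta(\Lambda)}\mu\big(\mathcal N_\Lambda(U)\big).\label{avg}
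\end{align}

\subsubsection{Combining the Bounds to Complete the Proof}
For fixed $\lambda$, each $x'$ belongs to at most $9^{Mn}$ of the sets $\mathcal N_\lambda(u)$. Hence the numbers $\mu(\mathcal N_\lambda(u))/(9(L+1))^{Mn}$ have sum at most $1$ over all pairs $(\lambda,u)$. By Gibbs' inequality,
\begin{align}
H(\Lambda,U\mid F,\Theta)\le-\E\log\mu\big(\mathcal N_\Lambda(U)\big)+Mn\log(9(L+1)).\label{gibbs}
\end{align}
Also, $-\E\log p_\Theta=H(J\mid\hat G)\le H(J)$. From \eqref{jen}, \eqref{pa}, \eqref{avg} and \eqref{gibbs},
\begin{align}
h(Y\mid F,\G)\ge H(\Lambda,U\mid F,\Theta)+\E\,c_\beta(\Lambda)-H(J)-Nn\log C_1-2Mn\log(3(L+1)).
\end{align}
Since $L=O(\log P)$, this is \eqref{low}.\hfill$\square$

\subsection{Proof of Theorems \ref{t2} and \ref{t3}}
Take the level pattern in \eqref{low}. Expanding $I(F;Y\mid\G)$ in two ways gives
\begin{align}
h(Y\mid\G)&=H(F\mid\Theta)-H(F\mid Y,\G)+h(Y\mid F,\G)\nonumber\\
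&\gtrsim H(F,\Lambda,U\mid\Theta)-H(F\mid Y,\G)+\E\,c_\beta(\Lambda).\label{e1}
\end{align}
As $c_\beta\ge0$, this proves \eqref{size}. Expanding $I(\Lambda,U;Y\mid\G)$ in the same way and using \eqref{res},
\begin{align}
h(Y\mid\G)\lesssim H(\Lambda,U\mid\Theta)-H(\Lambda,U\mid Y,\G)+\E\,c_0(\Lambda).\label{e2}
\end{align}
Now \eqref{main} follows from \eqref{e1}, \eqref{e2} and \eqref{cc}. This proves Theorem \ref{t2}.

For Theorem \ref{t3}, recall that $(V_{-k},\Lambda,\Theta)$ determines $U_{k'}$ for every $k'\ne k$. Therefore
\begin{align}
H(F\mid V_{-k},\Theta)\le H(\Lambda)+H(U_k\mid\Lambda,U_1,\dots,U_{k-1},\Theta)+H(F\mid\Lambda,U,\Theta).
\end{align}
Summing over $k$ and using $H(\Lambda)\lesssim0$,
\begin{align}
\sum_kH(F\mid V_{-k},\Theta)\lesssim H(F,\Lambda,U\mid\Theta)+(K-1)H(F\mid\Lambda,U,\Theta).
\end{align}
Substituting \eqref{size} and \eqref{main} yields \eqref{sum}.

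If the sources are independent, then $I(V_k;V_{-k}\mid\Lambda,\Theta)\le I(V_k;V_{-k}\mid\Theta)+H(\Lambda)=H(\Lambda)$. Given $(\Lambda,\Theta)$, the part $U_k$ is a function of $V_k$ and the other parts of $U$ are functions of $V_{-k}$. Conditioning a mutual information on a function of one of its arguments cannot increase it, which gives \eqref{ind}.\hfill$\square$

\subsection{Proof of Theorem \ref{t4}}
Let $\mathbf H_\K$ be the channel matrix, for one channel use, from the transmitters in $\K$. We first recall why
\begin{align}
\E\log\det(I+\mathbf H_\K\mathbf H_\K^\dagger)=\rho(\K)\log P+O(1).\label{mac}
\end{align}
By the Cauchy--Binet formula the determinant is the sum of the squared magnitudes of all minors. Each of these is at most $P^{\rho(\K)}$ times a fixed polynomial in the $|G_{rj}|$, which gives the upper bound. For the lower bound keep only the minor of a best matching. Since the densities are bounded, $\E\log|aG_{rj}+b|^2\ge\log|a|^2-O(1)$ uniformly in $a$ and $b$. Apply this to the matched entries one at a time.

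\emph{Achievability.} With independent Gaussian inputs, the multiple access channel supports all rates whose sum over each $\K$ is below \eqref{mac} \cite{EK}. Transmitter $k$ compresses $\bar V_k$ at a rate close to $H_k$ per letter and sends the result. The classes determine $f$, so \eqref{df} is achieved.

\emph{Converse.} Here $J$ is constant. We may assume that, along a sequence $P\to\infty$, there are reliable codes with $m/n\ge d\log P$ for some $d>0$. We show that $d$ is at most the right side of \eqref{df}. Fix $\epsilon>0$. For large $P$ the term $n\log\log P$ is an arbitrarily small fraction of $m$. For large $n$ so is $H(F\mid Y,\G)$, by Fano's inequality. Hence Theorem \ref{t2} provides a level pattern for which $H(\Lambda)$, $H(F\mid\Lambda,U,\Theta)$ and $H(\Lambda,U\mid Y,\G)$ are all at most $\epsilon m$. By Lemma \ref{l1},
\begin{align}
H(\bar V_k\mid Y,\G)\le H(\Lambda,U\mid Y,\G)+H(\bar V_k\mid\Lambda,U,\Theta)\le(\epsilon+\delta(\epsilon))m.
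\end{align}
Consequently, for every $\K$,
\begin{align}
m\sum_{k\in\K}\big(H_k-\epsilon-\delta(\epsilon)\big)\le I(V_\K;Y\mid V_{[K]\setminus\K},\G)\le n\rho(\K)\log P+O(n).\label{cut}
\end{align}
For the last step, let $Q_t$ be the second moment matrix of the inputs of $\K$ at time $t$, given $\hat G$. The Gaussian bound for time $t$ is
\begin{align}
\E\log\det(I+\mathbf H_\K Q_t\mathbf H_\K^\dagger)\le\E\log\det(I+\mathbf H_\K\mathbf H_\K^\dagger)+N\,\E\log(1+\mathrm{tr}\,Q_t),
\end{align}
and we apply \eqref{mac} and the power constraint. Divide \eqref{cut} by $n\log P$, let $P\to\infty$, and then let $\epsilon\to0$.\hfill$\square$

\subsection{Proof of Theorem \ref{t5}}
Consider one receiver, with target $F=\sum_ka_kW_k$, and take its level pattern from Theorem \ref{t2}. If $a_k\ne0$ then $(F,W_{-k},\Theta)$ determines $W_k$. By \eqref{ind},
\begin{align}
H(W_k\mid\Lambda,U,\Theta)\le H(W_k\mid\Lambda,U,W_{-k},\Theta)+H(\Lambda)\le H(F\mid\Lambda,U,\Theta)+H(\Lambda).
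\end{align}
Adding $H(\Lambda,U\mid Y,\G)$ and using \eqref{main}, we find that $H(W_k\mid Y,\G)\lesssim H(F\mid Y,\G)$. By Fano's inequality there is a constant $C$ such that, for large $n$,
\begin{align}
H(W_k\mid Y,\G)<Cn\log\log P\label{dec}
\end{align}
at every receiver and for every $k$ in its assigned set.

Fix such an $n$, and regard the code as a memoryless channel with inputs $W_1,\dots,W_K$ and outputs $(Y,\G)$. Use independent uniform random outer codes, and let each receiver treat the users outside its set $\mathcal S$ as noise. By the multiple access coding theorem \cite{EK}, it decodes the messages in $\mathcal S$ at rates $R'_k$ if
\begin{align}
n\sum_{k\in\K}R'_k<I(W_\K;Y,\G\mid W_{\mathcal S\setminus\K})
\end{align}
for every nonempty set $\K\subseteq\mathcal S$ of users with positive rates. By \eqref{dec}, the right side exceeds $n\sum_{k\in\K}(R_k-C\log\log P)$.\hfill$\square$

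\subsection{Proof of Theorem \ref{t6}}
\subsubsection{Converse}
Taking $\Lambda=0$ in \eqref{res} gives $h(Y\mid\G)\lesssim n\log P$.

For (a), we have $H(F\mid W_{-k},\Theta)=nR$ for every $k$. Then \eqref{sum} and Fano's inequality give $KR\le(1+(K-1)\beta)\log P+O(\log\log P)$.

For (c), consider a code with mean squared error $D\le1$, and let $F=\lfloor D^{-1/2}\sum_kV_k\rfloor$. Quantize the estimate in the same way. It differs from $F$ by a vector of Gaussian integers with bounded average second moment, so $H(F\mid Y,\G)=O(m)$. Given $V_{-k}$, every value of $F$ has probability at most $D^m$, so $H(F\mid V_{-k},\Theta)\ge m\log(1/D)$. Now \eqref{sum} gives
\begin{align}
K\log(1/D)\le\chi(1+(K-1)\beta)\log P+O(\log\log P).
\end{align}

For (b), let $Y_r$ be the output of Relay $r$, and add to the network a virtual receiver
\begin{align}
Y_0(t)=\sqrt{P^{1-\beta}}\sum_kG_{0k}(t)X_k(t)+Z_0(t),
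\end{align}
whose coefficients are independent $\mathcal{CN}(0,1)$ variables unknown to the transmitters. It satisfies Definition \ref{def:ch} with strengths $1-\beta$ and CSIT exponent $0$. Its residual power is exactly the function $c_\beta$ of a relay. Apply \eqref{low} to $Y_r$ and then \eqref{up} to $Y_0$, with the same level pattern and the target $F_r$. This gives
\begin{align}
h(Y_r\mid F_r,\G)\gtrsim h(Y_0\mid F_r,\G).
\end{align}
Next take a constant target, apply \eqref{low} to $Y_0$ and \eqref{up} to $Y_r$, and use \eqref{cc}. This gives
\begin{align}
h(Y_r\mid\G)\lesssim h(Y_0\mid\G)+\beta n\log P.
\end{align}
Subtracting, $I(F_r;Y_r\mid\G)\lesssim I(F_r;Y_0\mid\G)+\beta n\log P$, that is,
\begin{align}
H(F_r\mid Y_0,\G)\lesssim H(F_r\mid Y_r,\G)+\beta n\log P.
\end{align}
The targets determine the messages, and $I(V;Y_0\mid\G)\lesssim(1-\beta)n\log P$. Therefore
\begin{align}
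n\sum_kR_k\le I(V;Y_0\mid\G)+\sum_rH(F_r\mid Y_0,\G)\lesssim(1-\beta+K\beta)n\log P+\sum_rH(F_r\mid Y_r,\G).
\end{align}
The last sum is $o(n)$ by Fano's inequality, which completes the converse.

\subsubsection{Achievability}
We superpose two layers, as is customary under partial CSIT \cite{GJ}. The bottom layer is weak enough that the CSIT error is harmless. For $\beta=0$ the bottom layer is omitted, and for $\beta=1$ the top layer is omitted.

Fix a small $\epsilon>0$, let $\gamma=P^\epsilon$, and choose a prime $q$ between $\frac12P^{\beta/2}\gamma^{-5}$ and $P^{\beta/2}\gamma^{-5}$. Divide time into blocks of constant length $\tau$. In each channel use, one transmitter sends a top layer symbol from the square grid of spacing $P^{(\beta-1)/2}\gamma^3$ inside the disc of radius $1/2$. In addition, Transmitter $k$ sends
\begin{align}
P^{-1/2}\gamma^3\sum_\omega\phi_{k\omega}(t)\,u_{k\omega}.\label{bottom}
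\end{align}
The real and imaginary parts of $u_{k\omega}$ lie in $\{0,\dots,q-1\}$ and are fixed during a block. The coefficient $\phi_{k\omega}(t)$ is a function of the current estimates, and is replaced by $0$ if its magnitude exceeds $\gamma$. Thus \eqref{bottom} is $O(P^{(\beta-1)/2}\gamma^{-1})$, and the power constraint holds for large $P$. The coefficients are chosen as follows.
\begin{enumerate}
\item For (a), take $\tau=1$, a single index $\omega$, and $\phi_k(t)=1/\hat G_{1k}(t)$. Let $\Phi=1$.
\item For (b), we use the alignment of \cite{CadJ}, as adapted to computation in \cite{NW,NNW}. Fix an integer $\nu$. Let $\omega$ range over the monomials in $K^2$ variables $g_{rk}$ whose exponents are all less than $\nu$, and let $\phi_{k\omega}(t)=\omega(\hat G(t))$. Take $\tau=(\nu+1)^{K^2}$. Let $\Phi$ be the $\tau\times\tau$ matrix of the values, over the block, of all monomials whose exponents are at most $\nu$. Its determinant is a nonzero polynomial in the estimates, so $\Phi$ is almost surely invertible.
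\end{enumerate}

Call a block good if, throughout it, all of $|Z|$, $|\tilde G|$, $|G|$, $1/|G|$, the untruncated $|\phi|$, and $\|\Phi^{-1}\|$ are at most $\gamma$. This event does not depend on the data, it is i.i.d.\ across blocks, and its probability tends to $1$ as $P\to\infty$. In a good block the top layer symbols are received at least $P^{\beta/2}\gamma^2$ apart, while everything else is $O(P^{\beta/2}\gamma)$. So for large $P$ every receiver detects and removes the top layer. Receiver $r$ is left with
\begin{align}
\gamma^3\sum_{k,\omega}\hat G_{rk}(t)\phi_{k\omega}(t)u_{k\omega}+O(\gamma).
\end{align}
Applying $\gamma^{-3}\Phi^{-1}$ leaves an error of $O(1/\gamma)$, which is removed by rounding. In (a) the receiver obtains $\sum_ku_k$. In (b) Relay $r$ obtains the coefficients of the polynomial
\begin{align}
v_r(g)=\sum_kg_{rk}\sum_\omega u_{k\omega}\,\omega(g).
\end{align}
The matrix $(g_{rk})$ has nonzero determinant over $\mathbb F_q[g]$. Hence the $v_r$ modulo $q$, taken separately on real and imaginary parts, determine all $u_{k\omega}$.

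To handle bad blocks, encode the real and imaginary parts of every stream, across blocks, with one common linear code over $\mathbb F_q$ that corrects a fraction $\epsilon$ of errors. Sums of streams are then codewords as well. By the Gilbert--Varshamov bound, such codes exist with rate at least $1-3\epsilon$ when $q$ is large. Protect the top layer by a code with the same error correction. For large $P$ the probability of a bad block is below $\epsilon$, so the probability of error vanishes as $n\to\infty$.

As $\epsilon\to0$, the top layer carries $1-\beta$ DoF, and each bottom stream carries $\beta/\tau$ DoF. In (a) the transmitters share the top layer equally, and use it to send part of their messages individually. This gives $\beta+(1-\beta)/K$. In (b) Relay $1$ includes the top layer message in its target. This gives $1-\beta+K\beta(\nu/(\nu+1))^{K^2}$, and we let $\nu\to\infty$.

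For (c), quantize the samples uniformly. Split their binary expansions into chunks of $\lceil\sqrt{\log P}\rceil$ bits, pad each chunk with $\lceil\log_2K\rceil$ leading zeros, and pack the chunks into symbols of $\mathbb F_q$. (If $\beta=0$, take any prime $q\ge P$.) No carries or wraparound occur, so the scheme for (a) delivers the exact sum of the quantized samples, with a vanishing relative overhead. A quantizer that uses $\log(1/D)$ nats per sample has mean squared error $O(D)$. Decoding errors contribute a vanishing amount as $m\to\infty$, because the sources are bounded.\hfill$\square$

\section{Proof of Lemma \ref{l1}}\label{app:lemma}
The difficulty is that $\Lambda$ depends on all the sources, so the usual Markov chains of distributed source coding hold only approximately. We use the choice of auxiliary variables that Tyagi and Watanabe \cite{TW} employ for strong converses.

Fix $k$. Let $A_i$ be the class of $V_k(i)$, and let $B_i=V_{-k}(i)$. With a slight abuse of notation, $F_i=f(A_i,B_i)$. Write $A^{i}=(A_1,\dots,A_i)$ and $B_i^m=(B_i,\dots,B_m)$, with $B^i=B_1^i$. Define
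\begin{align}
\Omega=(\Lambda,U_k,\Theta),\qquad T_i=(\Omega,A^{i-1},B_{i+1}^m).
\end{align}
By \eqref{ind},
\begin{align}
I(A^m;B^m\mid\Omega)\le\epsilon m.\label{b0}
\end{align}
The $B_i$ are i.i.d.\ and independent of $(V_k,\Theta)$, so
\begin{align}
\sum_iI(B_i;T_i,A_i)\le\sum_iI(B_i;V_k,\Lambda,\Theta\mid B_{i+1}^m)=I(B^m;\Lambda\mid V_k,\Theta)\le\epsilon m.\label{b1}
\end{align}
Next,
\begin{align}
\sum_iH(F_i\mid T_i,B_i)&=\sum_iH(F_i\mid\Omega,A^{i-1},B^m)+\sum_iI(F_i;B^{i-1}\mid\Omega,A^{i-1},B_i^m)\nonumber\\
&\le H(F\mid\Omega,B^m)+\sum_iI(A_i;B^m\mid\Omega,A^{i-1})\label{b2}\\
&\le H(F\mid\Lambda,U,\Theta)+I(A^m;B^m\mid\Omega)\le2\epsilon m.\label{b3}
\end{align}
Here \eqref{b2} holds because $(A^{i-1},B^m)$ determines $F_1,\dots,F_{i-1}$, and $(A_i,B_i)$ determines $F_i$. Step \eqref{b3} holds because $(\Omega,B^m)$ determines $U$, and by \eqref{b0}.

Let $i$ be uniform on $[m]$ and independent of everything else, and put $T=(T_i,i)$, $A=A_i$, $B=B_i$. By \eqref{b1} and \eqref{b3},
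\begin{align}
I(B;T,A)\le\epsilon,\qquad H(f(A,B)\mid T,B)\le2\epsilon.
\end{align}
The most likely value $\hat f(T,B)$ of $f(A,B)$ given $(T,B)$ is wrong with probability at most $2\epsilon$, since $1-\max_xp(x)\le H(p)$ for every distribution $p$. Let $B'$ have the law of $B$ and be independent of $(T,A)$. By Pinsker's inequality,
\begin{align}
\mathbb P\big(\hat f(T,B')\neq f(A,B')\big)\le2\epsilon+\sqrt\epsilon.
\end{align}
If $p_{\min}>0$ is the smallest probability of a value of $B$, it follows that
\begin{align}
\mathbb P\big(\hat f(T,b)\ne f(A,b)\text{ for some }b\big)\le(2\epsilon+\sqrt\epsilon)/p_{\min}.
\end{align}
By the definition of the classes, the function $b\mapsto f(A,b)$ determines $A$. So Fano's inequality gives $H(A\mid T)\le\delta_0(\epsilon)$, where $\delta_0(\epsilon)\to0$ as $\epsilon\to0$, and $\delta_0$ depends only on $p_{\min}$ and the alphabet sizes. Finally, using \eqref{b0} once more,
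\begin{align}
H(\bar V_k\mid\Lambda,U,\Theta)&\le H(A^m\mid\Omega,B^m)+I(A^m;B^m\mid\Omega)\nonumber\\
&\le\sum_iH(A_i\mid T_i)+\epsilon m\le(\delta_0(\epsilon)+\epsilon)m.
\end{align}
Taking the largest of these bounds over $k$ proves the lemma.\hfill$\square$

\end{document}
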